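# Wall Bundling in the Phase Ordering Dynamics of the Two-Dimensional $q$-state Clock Model

Claude

*Autonomous unpublished manuscript*

**Abstract**

The short distance behavior of the order parameter correlation function of the nonconserved, two-dimensional $q$-state clock model is derived from the late-stage laws of wall motion, without a Gaussian closure. The entropy of the angles between the walls at a vortex is bounded by a function of the growth law amplitude alone, whereas the closure makes it grow as $\ln q$. If the scaled density and the scaled size of isolated vortices do not vanish as $q$ grows, the scaling function obeys $1-\mathcal F\ge c\,x^2\ln^2x$ uniformly in $q$. It then does not cross over to the $O(2)$ form.

---

A system quenched into an ordered phase coarsens, and at late times its statistics depend on time only through one growing length [1]. For a nonconserved order parameter with a discrete set of ground states this length is proportional to $t^{1/2}$, and the order parameter correlation function takes the form
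$$C(r,t)=\mathcal F(x),\qquad x=r/t^{1/2}. \tag{1}$$
The behavior of $\mathcal F$ at small $x$ is dictated by the topological defects. Walls give Porod's law, $1-\mathcal F\propto x$. The vortices of the $O(2)$ model give $1-\mathcal F\propto x^2\ln(1/x)$, or a $k^{-4}$ tail of the structure factor in two dimensions [2]. Bray and Humayun expressed both amplitudes exactly through the defect densities [3].

The $q$-state clock model contains both kinds of defect [4]. Liu and Mazenko [5] mapped its order parameter onto a complex Gaussian auxiliary field with normalized correlator $f$, and found
$$\mathcal F_q^{G}=\frac{q}{2\pi^2}\sin^2\!\frac{\pi}{q}\,\sum_{j=0}^{q-1}\cos\frac{2\pi j}{q}\,\bigl(\pi\lambda_j+\lambda_j^2\bigr),\qquad \lambda_j=\arcsin\Bigl(f\cos\frac{2\pi j}{q}\Bigr). \tag{2}$$
The coefficient of $x^2$ in (2) grows as $\ln q$, and for $q\to\infty$ the function becomes that of the $O(2)$ model.

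In this paper we determine how much of this picture follows from the dynamics in two dimensions. We first obtain the short distance expansion through order $r^2$ for every $q$. At $q=3$ the closure overestimates the quadratic coefficient per vortex by a factor of exactly two. We then show that for large $q$ the walls leave a vortex in bundles. Under conditions stated below, this raises the $\ln q$ of the closure to at least $\ln^2q$ and excludes the $O(2)$ limit.

Simulations by Corberi, Lippiello and Zannetti [6] support the defect content assumed in Ref. 5. At late times, for $q=6$, they find almost exclusively walls between adjacent states and vortices at which all six states meet. Chatterjee, Puri and Paul [7] report a structure factor tail with an effective exponent between $-3$ and $-4$ for $q=9$. Gaussian closures are known to be approximate [8], but we know of no closure-free result on the scaling function at large $q$. A static hint comes from Cicalese, Orlando and Ruf [9]. They showed that the clock energy, with the continuum limit taken before $q\to\infty$, becomes a total variation rather than the $O(2)$ gradient energy. Our main tool is the von Neumann–Mullins area law [10], which has been applied before to Ising and Potts coarsening [11]. We combine it with an entropy of the cell areas.

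The continuum clock model, for $q\ge3$, is the zero temperature relaxational dynamics $\partial_t\psi=-\delta F/\delta\psi^*$ of a field $\psi=|\psi|e^{i\phi}$ with
$$F=\int d^2r\,\Bigl[|\nabla\psi|^2+\tfrac12(1-|\psi|^2)^2+\frac{2v}{q}|\psi|^q(1-\cos q\phi)\Bigr]. \tag{3}$$
At late times the wall width is negligible. We take as our starting point the standard sharp-wall description [12], with the defects of Ref. 5, in a periodic box of area $V$.

(i) The field takes the values $e^{2\pi ij/q}$, and its phase jumps by $2\pi/q$ across smooth walls. A wall is either closed or ends at vortices. At a vortex $q$ walls meet and the phase winds by $\pm2\pi$. We orient each wall with the larger phase on its left, so that every open wall runs from a positive vortex to a negative one.

(ii) The normal velocity of a wall equals its curvature. The $q$ unit tangents pointing away from a vortex sum to zero.

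(iii) The topology changes at isolated times, in one of two ways. A closed wall may shrink to a point. Or a connected cluster of $K\ge2$ vortices may shrink to a point, leaving at most one vortex. The walls that entered the cluster are then rejoined without crossings and with their orientations respected. The usual case is the annihilation of a pair.

These rules define the problem; we do not derive them from (3). Let $N$ be the number of vortices of both signs and $n_v=\langle N\rangle/V$, where brackets average over initial conditions. A bar denotes the mean per vortex, $\bar H=\langle\sum H\rangle/\langle N\rangle$. The function $C$ is always averaged over positions and over the direction of $\mathbf r$. By the scaling regime we mean that, with $V\to\infty$ taken first,
$$t\,n_v(t)\to\nu>0$$
and dimensionless averages have limits as $t\to\infty$. As in Ref. 5, $q$ is made large only afterwards.

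We begin with the short distance expansion for a single configuration in which no two walls are tangent. Let $\Delta_i$ be the jump of $\psi$ across wall $i$ along its normal $\hat{\mathbf n}_i$, so that $|\Delta_i|=2\sin(\pi/q)$. Since $\nabla\psi$ is concentrated on the walls,
$$-\nabla^2C=\frac1{2\pi rV}\sum_{i,j}\mathrm{Re}(\Delta_i\Delta_j^*)\int ds\,ds'\;\hat{\mathbf n}_i\!\cdot\!\hat{\mathbf n}_j\,\delta\bigl(|\mathbf x_i(s)-\mathbf x_j(s')|-r\bigr). \tag{4}$$
For $i=j$ and a wall of length $\ell$, the integral is $2\ell+o(r)$, less $r$ for each endpoint. Two walls meeting at an angle $\theta\in(0,\pi]$ give $r(\pi-\theta)\cot\theta+o(r)$, because the pairs $(s,s')$ within distance $r$ fill an area $r^2(\pi-\theta)/(2\sin\theta)$. At a vortex $\sum_i\Delta_i=0$, so the endpoint terms equal $r\sum_{i\ne j}\mathrm{Re}(\Delta_i\Delta_j^*)$. Integrating (4) gives
$$1-C=\frac4\pi\sin^2\!\frac\pi q\;\rho\,r+\frac{r^2}{V}\sum_{\rm vortices}\beta+o(r^2), \tag{5}$$
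where $\rho$ is the wall length per unit area and
$$\beta=\frac1{2\pi}\sin^2\!\frac\pi q\,\sum_{i\ne j}\cos\frac{2\pi(i-j)}q\;g(\theta_{ij}),\qquad g(\theta)=1+(\pi-\theta)\cot\theta. \tag{6}$$
Here the walls are numbered around the vortex and $\theta_{ij}$ is the angle between two of them. The function $g$ is the corner function of small-angle scattering theory [13].

To compare with the closure, put $f=\cos\epsilon$ in (2) and write $\pi\lambda_j+\lambda_j^2=(\pi-y_j)^2-\pi^2/4$, with $y_j=\arccos(\cos\epsilon\cos\theta_j)$. Here $\theta_j\in[0,\pi]$ is the angle equivalent to $\pm2\pi j/q$. For $j=0$ we have $y_0=\epsilon$. For the other terms, $(\pi-y_j)^2=(\pi-\theta_j)^2-\epsilon^2[g(\theta_j)-1]+O(\epsilon^3)$. The density of zeros of the auxiliary field [14] gives $\epsilon^2=2\pi n_vr^2+O(r^4)$, and therefore
$$1-\mathcal F_q^G=\frac q\pi\sin^2\!\frac\pi q\;\epsilon+2\beta_*n_vr^2+O(r^3), \tag{7}$$
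where $\beta_*$ is the value of (6) for a vortex with equal angles. The closure thus has $\bar\beta=2\beta_*$, which behaves as $\pi\ln q$ for large $q$.

For $q=3$ the force balance in (ii) makes all three angles equal. Every vortex then has
$$\beta=\beta_*=-\frac9{8\pi}\Bigl(1-\frac\pi{3\sqrt3}\Bigr), \tag{8}$$
which is half the closure value. For $q=4$ the tangents form two opposite pairs, so $\beta=0$, in agreement with (2). For $q\ge5$ the angles have to be found from the dynamics.

We now turn to that problem. Erase the closed walls, which do not affect the others, and call the regions left by the remaining walls *cells*. A cell $D$ has Euler characteristic $\chi_D\le1$. Its number of corners $n_D$ is even and at least two, since the vortices alternate in sign along its boundary. By (ii) and the Gauss–Bonnet theorem, its area obeys [10]
$$\frac{dA_D}{dt}=\pi c_D-\sum_{\rm corners}\alpha,\qquad c_D=n_D-2\chi_D, \tag{9}$$
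where the $\alpha$ are the interior angles. The number $c_D$ is even and nonnegative. It vanishes only for a *lens*, that is, a disc with two corners.

The network has $N$ vertices and $qN/2$ edges. Hence $\sum n_D=qN$, $\sum\chi_D=(q-2)N/2$ and $\sum c_D=2N$. A cell that is not a lens has $n_D\le c_D+2\le2c_D$. So *at most $4N$ of the $qN$ corners belong to cells other than lenses*. For large $q$ nearly all cells are lenses, and by (9) a lens can only shrink. The lost area goes to the few other cells, much as a saddle level fattens under curvature flow [15].

Lenses are replenished by the changes of topology, but only slowly. We claim that *after the collapse of $K$ vortices, all but at most $2(K-1)$ of the lenses are unions of cells that were lenses just before.*

To see this, draw a small circle around the point of collapse. The walls leaving the cluster cut it into arcs. Before the collapse each arc bounds its own region inside the circle. No cell is therefore held together through the interior, and each surviving cell ends up inside a single new cell.

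Call an arc marked if its region has more than one corner. If no wall leaves the cluster, count the whole circle as one marked arc. A marked region borders at least one side of the outer boundary of the cluster. That boundary is a tree-like union of single walls, each adding two sides and one vertex, and of cycles, each adding $l\ge2$ sides and $l-1$ vertices. It has at most $2(K-1)$ sides, so at most $2(K-1)$ new cells contain a marked arc.

Now let $D$ be a new cell with no marked arc, formed from old cells $D_l$. After the collapse the interior of the circle consists of simply connected pieces. A piece that borders $j$ unmarked arcs and has $n'$ corners changes the total Euler characteristic by $1-j$ and the number of corners by $n'-j$. Erasing a newly closed wall changes neither. Thus
$$c_D=\sum_lc_{D_l}+\sum_{\rm pieces}(n'+j-2). \tag{10}$$
A term of the last sum is negative only for $j=1$, $n'=0$. This would mean that the two walls at the ends of an unmarked arc had been joined to each other. But they ended on the same vortex, so their orientations forbid it. Hence $c_D=0$ forces every $c_{D_l}=0$, which proves the claim.

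These facts yield a Lyapunov functional. With $a=\pi t$, define
$$W=\sum_{\rm lenses}\sigma(A)+2aN,\qquad \sigma(A)=A\ln(1+a/A). \tag{11}$$
We have $0\le\sigma\le a$. Since $\sigma(A)/A$ decreases, merging lenses can only lower the sum. In a collapse the first term of $W$ therefore rises by at most $2(K-1)a$, while the second falls by at least that amount. So $W$ never jumps upward.

Between collapses we use (9) together with
$$\frac{\partial\sigma}{\partial A}=u(A)\equiv\ln\Bigl(1+\frac aA\Bigr)-\frac a{A+a},\qquad \frac{\partial\sigma}{\partial a}=\frac A{A+a}\le\frac Aa.$$
The lenses have total area at most $V$, so
$$\frac{dW}{dt}\le-\sum_{\text{lens corners}}\alpha\,u(A)+\frac Vt+2\pi N. \tag{12}$$

The $q$ walls at a vortex cut the full angle into wedges $\alpha_i=2\pi p_i$. We measure how evenly they do so by the entropy
$$H=\sum_{i=1}^qp_i\ln(1/p_i), \tag{13}$$
which equals $\ln q$ for equal angles. For any $Y>0$ one has $p\ln(1/p)\le p\ln(1/Y)+Y-p$. Fix $y>0$, and choose $Y=ye^{-u(A)}$ at the corners of lenses and $Y=y$ at the others. Note that $e^{-u(A)}\le eA/a$. Each lens has two corners and there are at most $4N$ other corners, so
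$$\sum_{\rm vortices}H\le\frac1{2\pi}\sum_{\text{lens corners}}\alpha\,u+N\Bigl(\ln\frac1y-1\Bigr)+y\Bigl(\frac{2eV}{a}+4N\Bigr). \tag{14}$$
We insert (12), integrate from $t_0$ to $T$ and average. There are at most $qN/2$ lenses, so $W(t_0)\le\pi t_0(q/2+2)N(t_0)$, while $W(T)\ge0$. The result is
$$\int_{t_0}^Tn_v\bar H\,dt\le\Bigl(4y+\ln\frac1y\Bigr)\int_{t_0}^Tn_v\,dt+\frac{1+4ey}{2\pi}\ln\frac T{t_0}+\frac{q+4}4\,t_0n_v(t_0). \tag{15}$$
This holds for any initial condition and uses no scaling assumption. The degeneracy $q$ appears only in the last term, which is independent of $T$. In the scaling regime we divide by $\nu\ln T$, let $T\to\infty$ and take $1/y=4+2e/(\pi\nu)$, to obtain
$$\bar H\le h(\nu)\equiv1+\frac1{2\pi\nu}+\ln\Bigl(4+\frac{2e}{\pi\nu}\Bigr)\qquad\text{for every }q. \tag{16}$$

Equation (16) expresses the bundling. On average, the wedges with $p_i<\delta$ hold at most a fraction $h/\ln(1/\delta)$ of the full angle, and there are at most $1/\delta$ other wedges. Nearly all of the angle thus belongs to a number of wedges that depends on $\nu$ but not on $q$. The walls are squeezed in between.

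The closure behaves quite differently. Near a zero the auxiliary field is $b_1z+b_2z^*$, where $z$ is the complex coordinate. The coefficients are independent complex Gaussians of equal variance, weighted by the Jacobian $J=\bigl||b_1|^2-|b_2|^2\bigr|$. With this weight, $\xi=J/(|b_1|^2+|b_2|^2)$ has density $2\xi$ on $[0,1]$. Put $\zeta^2=(1-\xi)/(1+\xi)$. The $p_i$ are the integrals, over $q$ equal sectors, of the Poisson kernel
$$\Pi(\phi)=\frac{1-\zeta^2}{2\pi\,|1-\zeta e^{2i(\phi-\phi_0)}|^2}.$$
Jensen's inequality gives $H\ge\ln q-\int\Pi\ln(2\pi\Pi)\,d\phi=\ln q+\ln(1-\zeta^2)$. The mean of $\ln[2\xi/(1+\xi)]$ is $\ln2-1$, so that
$$\bar H^G\ge\ln(2q/e). \tag{17}$$
This contradicts (16) at large $q$, unless $\nu$ falls to zero at least as fast as $1/\ln q$.

We next translate (16) into statements about the correlation function. On a circle about a vortex, let $M(\theta)$ be the number of its walls crossing the arc $(\theta,\theta+\tau)$. Across this arc $\psi$ changes by an amount of modulus $2\sin(\pi M/q)$. Suppose that the walls so counted all leave the vortex in directions within an interval of length $w\le1$ centered on the arc.

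Projecting the force balance on the middle of this interval gives $M\cos(w/2)\le q-M$. Hence $M\le2q/3$, and by concavity $\sin^2(\pi M/q)\ge\frac{27}{16}(M/q)^2$. Moreover $\int M\,d\theta=q\tau$, and $M$ vanishes outside a set of measure
$$U(w)=\sum_i\min(\alpha_i,w).$$
The Schwarz inequality then gives
$$\int_0^{2\pi}\sin^2\frac{\pi M}q\,d\theta\ge\frac{27}{16}\,\frac{\tau^2}{U(w)}. \tag{18}$$
The entropy enters through the identity $\int_0^{2\pi}U(w)\,dw/w=2\pi(1+H)$. A second use of the Schwarz inequality yields, for $w_0<1$,
$$\int_{w_0}^1\frac{dw}{w\,U(w)}\ge\frac{\ln^2w_0}{2\pi(1+H)}. \tag{19}$$

Consider first the coefficient $\beta$. Since $g(\pi)=g'(\pi)=0$, we have $g(\theta)=\int_\theta^\pi(\tau-\theta)g''(\tau)\,d\tau$. On an infinitesimal circle, the arcs of length $\tau\le\pi$ containing two given walls have measure $\max(\tau-\theta_{ij},0)$. Equation (6) can therefore be written as
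$$\beta=\frac1{2\pi}\int_0^\pi d\tau\,g''(\tau)\int_0^{2\pi}d\theta\,\Bigl[\sin^2\frac{\pi M}q-M\sin^2\frac\pi q\Bigr]. \tag{20}$$
Here $g''=2g/\sin^2\tau$ is positive, $\tau^3g''$ is bounded, and $\tau^3g''\ge2$ for $\tau\le1$.

For $q\ge20$ and $M\le2q/3$ the bracket is nonnegative. It vanishes for $M=0,1$. For $2\le M\le5$ we use $\sin(\pi M/q)\ge0.9\,\pi M/q$, and for $M\ge6$ we use $\frac{27}{16}M^2\ge\pi^2M$. We may thus discard $\tau<1/q$. On the remaining range the second term of the bracket contributes at most $(\pi/2q)\int_{1/q}^\pi\tau g''d\tau=O(1)$ in magnitude. To the first term we apply (18) with $w=\tau$, and then (19) with $w_0=1/q$. Averaging, with the convexity of $1/(1+H)$ and (16), gives
$$\bar\beta\ge\frac{27}{32\pi^2}\,\frac{\ln^2q}{1+h(\nu)}-O(1), \tag{21}$$
in place of the closure value $\pi\ln q$.

The expansion (5) holds only at distances that shrink with the smallest wedge. To discuss $q\to\infty$ we need a bound at finite $r$. Call a vortex *isolated at radius $R$* if two conditions hold. First, the disc of radius $R$ about it contains no other vortex and no walls but its own. Second, each of these walls crosses every circle of radius $s\le R$ once, at a polar angle within $s/R$ of its initial direction. Let $P$ be the fraction of such vortices, and take $r\le R/9$.

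Around each isolated vortex consider the annulus $3r\le s\le\sqrt{rR}$. These annuli are disjoint, because $\sqrt{rR}\le R/3$. Map each annulus onto itself by $\mathbf x=(s,\theta)\mapsto\tilde{\mathbf x}=(s,\theta+r/s)$. This preserves area and moves no point farther than $r$. In the annulus $s/R\le r/s$, so (18) applies with $\tau=r/s$ and $w=3r/s$. With $w_0=3\sqrt{r/R}$ in (19) we find
$$\int_{\rm annulus}|\psi(\tilde{\mathbf x})-\psi(\mathbf x)|^2d^2x\ \ge\ \frac{27}4r^2\int_{w_0}^1\frac{dw}{w\,U(w)}\ \ge\ \frac{27\,r^2\ln^2(R/9r)}{32\pi(1+H)}. \tag{22}$$

To bound the left side from above, define
$$E(\mathbf x)=\int_{|\mathbf x'-\mathbf x|\le r}|\psi(\mathbf x')-\psi(\mathbf x)|^2\,d^2x'.$$
Any displacement of length $r'\le r$ is a sum of two of length $r$, so $1-C(r')\le4[1-C(r)]$. It follows that $\int E\,d^2x\le8\pi r^2V[1-C(r)]$. The discs of radius $r$ about $\mathbf x$ and $\tilde{\mathbf x}$ overlap in an area greater than $r^2$. Averaging the triangle inequality over this overlap gives
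$$|\psi(\tilde{\mathbf x})-\psi(\mathbf x)|^2\le\frac2{r^2}\bigl[E(\mathbf x)+E(\tilde{\mathbf x})\bigr].$$
The sum of the left side of (22) over all annuli is therefore at most $32\pi V[1-C(r)]$.

By the Schwarz inequality, the average of $\sum1/(1+H)$ over isolated vortices is at least $P^2\langle N\rangle/(1+\bar H)$. Since $27/(1024\pi^2)>1/400$, we have at all times
$$1-C(r,t)\ge\frac{P^2n_v}{400\,(1+\bar H)}\;r^2\ln^2\frac R{9r}. \tag{23}$$
Setting $R=\eta t^{1/2}$ and inserting (16), we arrive at our main result,
$$\boxed{\,1-\mathcal F_q(x)\ \ge\ \frac{P^2\,\nu}{400\,[1+h(\nu)]}\;x^2\ln^2\frac\eta{9x}\,},\qquad 0<x\le\frac\eta9,\quad q\ge3. \tag{24}$$

The right side of (24) has no explicit dependence on $q$, and it increases with both $\nu$ and $P$. Suppose that $\nu$, and $P$ at some fixed $\eta$, stay bounded away from zero as $q$ grows. Then every limit $\mathcal F_\infty$ of the scaling functions satisfies
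$$\frac{1-\mathcal F_\infty(x)}{x^2\ln(1/x)}\to\infty\qquad(x\to0).$$
For the limit of (2) this ratio tends to $\pi\nu$. The scaling function therefore does not cross over to the $O(2)$ form, and the limiting structure factor cannot be bounded by a multiple of $k^{-4}$. Porod's law at fixed $q$ is unaffected.

We have not proved the two conditions on $\nu$ and $P$. Both, however, are part of the closure picture. There $\nu$ is set by the amplitude of the $t^{1/2}$ law, and near a simple zero of a smooth field all lines of constant phase are regular on a scale independent of $q$. If either condition failed, that picture would fail with it.

The singularity may well be stronger than (24). A thin lens of length $\ell$ bounded by circular arcs has $\alpha_1+\alpha_2\simeq12A/\ell^2$, and scaling suggests $\ell^2\sim t$. Let us therefore *assume*, with $z=A/t$, that
$$\Bigl\langle\sum_{z<1}z^{-\gamma}(\alpha_1+\alpha_2)\Bigr\rangle\ge\kappa\Bigl\langle\sum_{z<1}z^{1-\gamma}\Bigr\rangle. \tag{25}$$
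The sums run over lenses, and $\kappa>0$ and $0<\gamma<\kappa/(1+\kappa)$ are independent of $q$.

Take $a=t$ in (11) and replace $\sigma$ by $t\min(z,1)^{1-\gamma}$. Again $W$ cannot jump upward. Between collapses, $d\sigma/dt=\gamma z^{1-\gamma}-(1-\gamma)z^{-\gamma}(\alpha_1+\alpha_2)$ for $z<1$, and $d\sigma/dt=1$ otherwise. On integrating over time, the left side of (25) per vortex is found to be at most $(2+1/\nu)/(1-\gamma-\gamma/\kappa)$ in the scaling regime.

With $\mu=\gamma/(1+\gamma)$, Young's inequality gives $p^{1-\mu}\le pz^{-\gamma}+z$ at the corners of these lenses. The remaining corners number at most $4N+2V/t$. Hence the mean of $G=\sum_ip_i^{1-\mu}$ is bounded independently of $q$. Using $U(w)\le2\pi Gw^\mu$ in (22), instead of (19), we obtain at small $x$
$$1-\mathcal F_q(x)\ge c\,x^{2-\mu/2}, \tag{26}$$
with $c$ independent of $q$ under the same conditions on $\nu$ and $P$. The large-$q$ limit would then have a singularity at least as strong as a noninteger power. Unlike (24), this conclusion depends on (25).

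Our constants are crude. With the Ohta–Jasnow–Kawasaki value $\nu=1/4\pi$ [16] one has $h\simeq6.25$, and (17) exceeds this only for $q$ above about 700. The large-$q$ results are thus asymptotic, and we do not claim that they explain the exponent reported in Ref. 7. A measurement of $\bar H$ against $q$ would show where bundling sets in, while (8) can be tested directly at $q=3$. The mechanism needs junctions of high order, so it is absent in the Potts model, whose junctions are triple. It also relies on the area law (9), which does not carry over to three dimensions or to conserved dynamics. The large-$q$ behavior in those cases remains open.
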